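# Unfolding space curves with a simple projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an open polygonal chain in $\mathbf R^3$ with a simple perspective projection can be straightened, keeping its edge lengths and avoiding self-intersections. This answers a question of Biedl et al., who treated orthogonal projections. We also show that a thick knot with a simple orthogonal projection can be deformed into a round circle with an arbitrarily small increase of ropelength. Near the round circle the deformation can be made canonical and loses nothing, which answers a question of Ozawa.

## 1. Introduction

Every arc in space is topologically trivial, but an arc made of rigid bars may be impossible to straighten. Such *locked* chains were found by Cantarella–Johnston [CJ] and Biedl et al. [B+]. It is therefore natural to ask which visible features of a curve guarantee that it can be unfolded.

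A *chain* is an embedded polygonal arc $P\subset\mathbf R^3$ with vertices $p_0,\dots,p_n$. We say that $P$ can be *straightened* if it can be moved continuously to a line segment through chains with the same edge lengths. Biedl et al. [B+, Theorem 2.1] proved that this is possible whenever some orthogonal projection of $P$ is a simple planar chain. They left open the extension to perspective projections; see also [DO, Chapter 6].

Our main result gives this extension.

**Theorem 1.1** (Perspective projections). *Let $P$ be a chain with $n$ edges, and let $o\notin P$. Suppose that every line through $o$ meets $P$ in at most one point. Then $P$ can be straightened in at most $4n$ moves, each of which changes at most two joints.*

The hypothesis holds if $P$ has a simple perspective projection with viewpoint $o$. It does not require $o$ to lie outside the convex hull of $P$.

We next replace rigid bars by a rope. For a closed $C^{1,1}$ curve $\gamma$ in $\mathbf R^3$, let $\mathcal L[\gamma]$ be its length and $\Delta[\gamma]$ its thickness, that is, its normal injectivity radius. The ropelength is $\mathcal R[\gamma]:=\mathcal L[\gamma]/\Delta[\gamma]$. Its least value $2\pi$ is attained by round circles. An orthogonal projection of $\gamma$ is called *simple* if it is a regular embedded plane curve.

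**Theorem 1.2** (Thick knots). *Suppose that $\gamma$ has a simple orthogonal projection. Then for every $\varepsilon>0$ there is a $C^1$-continuous path of embedded curves from $\gamma$ to a round circle along which $\mathcal R\le\mathcal R[\gamma]+\varepsilon$.*

**Corollary 1.3.** *The conclusion of Theorem 1.2 holds whenever $\mathcal R[\gamma]\le12\pi/5$.*

Finally, let $Y_\Lambda$ be the space of closed curves with $\Delta\ge1$ and $\mathcal L\le\Lambda$, modulo rigid motions and reparametrization, with the quotient $C^1$ topology. Ozawa [O, Problem 10.1] asked whether the space of such unknots is contractible for $\Lambda$ slightly larger than $2\pi$.

**Theorem 1.4** (Short thick knots). *The space $Y_\Lambda$ is contractible for $2\pi\le\Lambda\le6.34$.*

### 1.1. Background

Chains in the plane never lock, by the carpenter's rule theorem of Connelly–Demaine–Rote [CDR]. Calvo et al. [C+] proved that closed polygons with a simple orthogonal projection can be convexified.

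Streinu–Whiteley [SW] and Panina–Streinu [PS] unfolded simple spherical chains of length less than $2\pi$. By coning from $o$, their motions apply to space chains whose image on the unit sphere about $o$ is that short. Theorem 1.1 has no restriction on the length of the image.

Theorem 1.2 concerns the search for *Gordian* unknots, which cannot be untangled without stretching or thinning the rope; see [CH] for the analogous phenomenon for links. It shows that an unknot which stays tangled when given a little slack has no simple projection.

### 1.2. Ideas of the proofs

As in [B+], we treat the edges of a chain one at a time and keep the treated part in a thin cylinder. We do not try to straighten that part along the way. It is stored as a thin planar zigzag along a line through $o$, and it is allowed to pass the viewpoint and extend behind it. See Section 2.

For thick knots, we use that thickness is essentially described by linear inequalities for squared distances. Squared distances can be interpolated linearly by adding dimensions, as in the leapfrog lemma used by Bezdek–Connelly [BC]. A simple projection lets us do at least as well inside $\mathbf R^3$: we contract the height, and unfold the projection using [CDR] and a theorem of Connelly [Co]. See Section 3.

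We do not prove the perspective statement for closed polygons. The constants $12\pi/5$ and $6.34$ are not claimed to be optimal.

## 2. Straightening a chain

Throughout this section $P$ satisfies the hypothesis of Theorem 1.1, and $o=0$.

### 2.1. Wedges and zigzags

The following sets always refer to the initial position of $P$:
$$
e_k:=[p_k,p_{k+1}],\qquad Q_k:=\bigcup_{j\ge k}e_j,\qquad L_k:=\mathbf Rp_k,\qquad W_k:=\bigcup_{x\in e_k}\mathbf Rx .
$$
Here $e_k$ and $Q_k$ are empty for $k\ge n$. For $k<n$, the set $W_k$ is a closed double wedge in the plane $\Pi_k$ spanned by $p_k$ and $p_{k+1}$. By hypothesis $W_k\cap P=e_k$. In particular,
$$
W_k\cap e_{k+1}\subset\{p_{k+1}\},\qquad W_k\cap Q_{k+2}=\emptyset. \tag{2.1}
$$
Since $Q_{k+2}$ is compact, we can fix $\eta>0$ such that
$$
\operatorname{dist}(W_k,Q_{k+2})>n\eta\qquad\text{for all }k. \tag{2.2}
$$

**Definition 2.1.** A position of the chain is *$k$-folded* if $p_k$ and $Q_k$ are in their initial position, and the subchain $B$ formed by the first $k$ edges has the following properties:

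1. $B$ lies in a half-plane $H$ bounded by $L_k$, and $H$ does not contain $e_k$ if $k<n$;
2. the distance to $L_k$ is at most $k\eta$ on $B$, and strictly decreases along $B$ towards $p_k$.

The initial position is $0$-folded.

### 2.2. Absorbing one edge

We first check that an edge can be swung into a line of sight without leaving its wedge. Choose coordinates in $\Pi_k$ such that
$$
p_{k+1}=(\rho,0),\qquad p_k=r_0(\cos\theta,\sin\theta),\qquad \rho,r_0>0,\quad 0<\theta<\pi,
$$
and put $\ell:=|p_k-p_{k+1}|$.

**Lemma 2.2.** *There is a continuous function $r:[0,\theta]\to(0,\infty)$ with $r(\theta)=r_0$ such that $p(\varphi):=r(\varphi)(\cos\varphi,\sin\varphi)$ satisfies $|p(\varphi)-p_{k+1}|=\ell$.*

*Proof.* The equation gives
$$
r(\varphi)=\rho\cos\varphi\pm\sqrt{\ell^2-\rho^2\sin^2\varphi}.
$$
If $\ell>\rho$, the plus branch is defined and positive for all $\varphi$, while the minus branch is negative. So $r_0$ lies on the plus branch.

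If $\ell\le\rho$, then $\theta<\pi/2$. The radicand is nonnegative at $\theta$, and hence on $[0,\theta]$. The plus branch is positive there. The minus branch is positive if $\ell<\rho$ and identically zero if $\ell=\rho$. In each case the branch through $r_0$ has the required properties. ∎

**Proposition 2.3.** *For $k<n$, a $k$-folded position can be moved to a $(k+1)$-folded position in three moves, each changing at most two joints.*

*Proof.* The subchain $B$ moves rigidly throughout, and $Q_{k+1}$ stays fixed.

*Step 1: Turning.* Rotate $B$ about $L_k$ until it lies in $\Pi_k$, on the side of $L_k$ opposite to $e_k$. By property 1, the sense of rotation can be chosen so that $H$ never contains $e_k$. Thus $B$ meets $e_k$ only at $p_k$. For $k\ge1$ we have $L_k\subset W_{k-1}$, so (2.2) shows that $B$ avoids $Q_{k+1}$. For $k=0$ there is nothing to move.

*Step 2: Swinging.* Let $\varphi$ decrease from $\theta$ to a small number $\varphi_0>0$, and replace $p_k$ by $p(\varphi)$. Carry $B$ along by rotating it in $\Pi_k$ about $0$ through the angle $\varphi-\theta$, and translating it along the line $\mathbf Rp(\varphi)$ so that it ends at $p(\varphi)$. With $n_\varphi:=(-\sin\varphi,\cos\varphi)$, we then have
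$$
0<\langle x-p(\varphi),n_\varphi\rangle\le k\eta\qquad\text{for }x\in B\setminus\{p(\varphi)\}. \tag{2.3}
$$

The moving edge $[p(\varphi),p_{k+1}]$ lies in $W_k$. By (2.1) it meets $Q_{k+1}$ at most in $p_{k+1}$. The subchain $B$ stays within distance $k\eta$ of $\mathbf Rp(\varphi)\subset W_k$, so it avoids $Q_{k+2}$ by (2.2).

It remains to separate $B$ from the moving edge and from $e_{k+1}$. Since $B\subset\Pi_k$, it suffices to consider the segment or point
$$
E:=\{p_{k+1}\}\cup(e_{k+1}\cap\Pi_k).
$$
By (2.1), $E$ does not meet the line $\mathbf Rp(\varphi)$. It is connected and contains $p_{k+1}$, and $\langle p_{k+1},n_\varphi\rangle=-\rho\sin\varphi<0$. Hence
$$
\langle x-p(\varphi),n_\varphi\rangle<0\qquad\text{for }x\in E. \tag{2.4}
$$
The same inequality holds on the moving edge, except at $p(\varphi)$. Comparing with (2.3), we see that the chain stays embedded.

We choose $\varphi_0$ so small that
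$$
r(\varphi_0)\sin\varphi_0\le\eta,\qquad \varphi_0\cdot\operatorname{length}(P)\le\eta. \tag{2.5}
$$

*Step 3: Aligning.* Rotate $B$ in $\Pi_k$ about $p(\varphi_0)$ through the angle $-\varphi_0$. During this move (2.3) holds with $p(\varphi_0)$ in place of $p(\varphi)$ and with normal $n_\psi$, where $\psi$ decreases from $\varphi_0$ to $0$.

Letting $\varphi\to0$ in (2.4) gives $\langle x,n_0\rangle\le0$ on $E$. Therefore $\langle x-p(\varphi_0),n_0\rangle<0$ on $E$. Each $n_\psi$ is a nonnegative combination of $n_0$ and $n_{\varphi_0}$, so
$$
\langle x-p(\varphi_0),n_\psi\rangle<0\qquad\text{for }x\in E.
$$
As before, this separates $B$ from the two following edges. By (2.5), no point of $B$ moves by more than $\eta$, so $B$ still avoids $Q_{k+2}$.

At the end, the first $k+1$ edges lie in the half-plane $\{x\in\Pi_k:\langle x,n_0\rangle\ge0\}$, which is bounded by $L_{k+1}$. The distance to $L_{k+1}$ strictly decreases along them and is at most $(k+1)\eta$. If $k+1<n$, this half-plane does not contain $e_{k+1}$, because $\langle x,n_0\rangle\le0$ on $E$ and $e_{k+1}\not\subset L_{k+1}$. The position is therefore $(k+1)$-folded.

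Steps 1 and 3 change only the joint at the $k$-th vertex. Step 2 changes that joint and the next one. ∎

### 2.3. Completion of the proof

*Proof of Theorem 1.1.* After $3n$ moves the chain is $n$-folded. It then lies in a plane, and all its edge vectors have positive inner product with a fixed unit vector $w$ of that plane. Rotate the edges to the direction $w$, one at a time and through the smaller angle, translating the rest of the chain accordingly. The chain remains strictly monotone in the direction $w$, hence embedded. After these $n$ moves it is straight. ∎

## 3. Untangling thick knots

We write $\mathbf T:=\mathbf R/2\pi\mathbf Z$, and let $d$ denote the distance on $\mathbf T$.

### 3.1. Thickness estimates

We use two standard facts about embedded closed $C^{1,1}$ curves [LSDR, CKS].

First, $\Delta$ is the minimum of the least radius of curvature and half the length of the shortest chord perpendicular to the curve at both ends.

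Second, if $\gamma:\mathbf T\to\mathbf R^3$ has unit speed and $\mathcal R[\gamma]\le2\pi R$, then $|\gamma''|\le R$ almost everywhere, and by [CKS, Lemma 5],
$$
|\gamma(s)-\gamma(t)|\ge\frac2R\sin\frac{\min\{R\,d(s,t),\pi\}}2 . \tag{3.1}
$$

**Lemma 3.1.** *Let $\gamma$ be a regular closed $C^{1,1}$ curve with curvature at most $K$. Suppose that any two parameters whose arclength distance is at least $\pi/K$ have images at distance at least $m>0$. Then $\gamma$ is embedded and $\Delta[\gamma]\ge\min\{1/K,m/2\}$.*

*Proof.* Parametrize by arclength. For $0<\sigma<\pi/K$ we have
$$
\langle\gamma(s+\sigma)-\gamma(s),\gamma'(s)\rangle\ge\int_0^\sigma\cos(Ku)\,du>0 .
$$
Such a pair is neither a double point nor a doubly perpendicular chord. The claim follows from the first fact above. ∎

Fix $R>1$. The constants in $O(\cdot)$ below depend only on $R$. We call $\xi\in W^{2,\infty}(\mathbf T;\mathbf R^3)$ *$\alpha$-good* if
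$$
\bigl||\xi'|-1\bigr|\le\alpha,\qquad|\xi''|\le R,\qquad|\xi(s)-\xi(t)|\ge\frac2R-\alpha\quad\text{whenever }d(s,t)\ge\frac\pi R .
$$
By (3.1), a unit-speed curve with $\mathcal R\le2\pi R$ is $0$-good.

**Lemma 3.2.** *For small $\alpha$, an $\alpha$-good curve is embedded and satisfies $\mathcal R\le2\pi R+O(\alpha)$. If $\xi_0$ is $\alpha$-good, $|\xi_1''|\le R$ and $\|\xi_0-\xi_1\|_{C^1}\le\alpha$, then all convex combinations of $\xi_0$ and $\xi_1$ are $3\alpha$-good.*

*Proof.* The curvature is at most $K:=R/(1-\alpha)^2$. A pair at arclength distance at least $\pi/K$ has $d(s,t)\ge\pi/R-O(\alpha)$. Moving one parameter by $O(\alpha)$ shows that its chord has length at least $2/R-O(\alpha)$. Now apply Lemma 3.1. The second assertion follows from the triangle inequality. ∎

Next let $h:=2\pi/N$. A closed polygon $p=(p_i)_{i\in\mathbf Z/N}$ in a Euclidean space is called *admissible* if
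$$
\begin{gathered}
h-Rh^2\le|p_{i+1}-p_i|\le h,\qquad|p_{i+1}-2p_i+p_{i-1}|\le Rh^2,\\
|p_i-p_j|\ge2/R\quad\text{whenever }d(ih,jh)\ge\pi/R .
\end{gathered} \tag{3.2}
$$
Let $Sp$ be the quadratic spline which at time $(i+\frac12)h$ has value $(p_i+p_{i+1})/2$ and derivative $(p_{i+1}-p_i)/h$. Its second derivative takes the values $(p_{i+1}-2p_i+p_{i-1})/h^2$. Hence, for small $h$, the spline of an admissible polygon in $\mathbf R^3$ is $O(h)$-good.

Conversely, if $\gamma$ is $0$-good, then the polygon $a_i:=\gamma(ih)$ is admissible and $\|Sa-\gamma\|_{C^1}=O(h)$.

### 3.2. Planar polygons

Let $q=(q_i)$ be a simple closed polygon in $\mathbf R^2$, possibly with straight vertices. A *corner* is a vertex that is not straight, and a *side* is the segment between consecutive corners. A *stress* is a symmetric family $(\omega_{ij})$ with $\sum_j\omega_{ij}(q_i-q_j)=0$ for all $i$. For any points $\zeta_i$ in a Euclidean space we set
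$$
E_\omega(\zeta):=\sum_{i<j}\omega_{ij}|\zeta_i-\zeta_j|^2 .
$$

We need two published results, both for polygons without straight vertices.

**(A)** [CDR] If $q$ is simple and not convex, there are vectors $v_i\in\mathbf R^2$ such that $\langle v_i-v_j,q_i-q_j\rangle$ vanishes on edges and is positive for all other pairs of distinct vertices.

**(B)** [Co, Theorem 5] If $q$ is convex, and $\omega$ is a stress with $\omega\le0$ on edges and $\omega\ge0$ on diagonals, then $E_\omega(\zeta)\le0$ for all $\zeta$.

We also use the following identity. If $m=w_iq_i+w_jq_j$ and $m'=w_k'q_k+w_l'q_l$ are convex combinations, then
$$
|m-m'|^2=\sum_{a\in\{i,j\},\,b\in\{k,l\}}w_aw_b'|q_a-q_b|^2-w_iw_j|q_i-q_j|^2-w_k'w_l'|q_k-q_l|^2 . \tag{3.3}
$$

Note that a stress supported on the edges vanishes. Indeed, $|\omega_{i,i+1}|\,|q_{i+1}-q_i|$ is then independent of $i$, and it is zero next to a corner.

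**Proposition 3.3.** *For every simple closed planar polygon $q$ and all points $\zeta_i$, there are $u_i\in\mathbf R^2$ such that*
$$
2\langle u_i-u_j,q_i-q_j\rangle\ge|\zeta_i-\zeta_j|^2\qquad\text{for all }i,j,
$$
*with equality on edges.*

*Proof.* By Farkas' lemma, it suffices to prove $E_\omega(\zeta)\le0$ for every stress $\omega$ that is nonnegative on non-edges.

Suppose that two nonadjacent vertices lie on a common side and are joined along it by edges of lengths $\ell_1,\dots,\ell_k$ with sum $\ell$. Give this pair the weight $1$ and these edges the weights $-\ell/\ell_a$. This is a stress, and its energy is nonpositive by the Cauchy–Schwarz inequality. Subtracting nonnegative multiples of such stresses, we may assume that $\omega$ vanishes on all non-edges contained in a side.

Suppose first that $q$ is not convex. Apply (A) to the polygon of corners, and extend $v$ affinely along the sides. There are at least four corners, so differentiating (3.3) shows that $\langle v_i-v_j,q_i-q_j\rangle$ is positive unless $q_i$ and $q_j$ lie on a common side, in which case it is zero. Since
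$$
\sum_{i<j}\omega_{ij}\langle v_i-v_j,q_i-q_j\rangle=0,
$$
the stress is supported on the edges. Hence it vanishes.

Suppose now that $q$ is convex. At a straight vertex, the remaining non-edges all point strictly into one half-plane, so their weights vanish. At a corner they point into the interior angle, so both edges there have nonpositive weights. The edges of each side therefore have weights $-\tau/\ell_a$ with a common $\tau\ge0$. Replace them by a single edge of weight $-\tau/\ell$. This gives a stress on the polygon of corners, and by Cauchy–Schwarz it does not decrease $E_\omega(\zeta)$. The claim follows from (B). ∎

### 3.3. Completion of the proof of Theorem 1.2

Normalize $\gamma$ to have unit speed on $\mathbf T$, and set $2\pi R:=\mathcal R[\gamma]+\varepsilon/2$. By Lemma 3.2, it suffices to join $\gamma$ to a circle through $O(h)$-good curves, for all small $h$.

*Step 1: The two ends.* Write $a_i:=\gamma(ih)=(x_i,z_i)\in\mathbf R^2\times\mathbf R$, where the first factor is the plane of the simple projection. For small $h$, the polygon $x$ is simple. After a translation, $\sum_ix_i=0$.

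Let $c_i:=(\cos ih,\sin ih)$, and let $(s_i)$ be the vertices of a regular simplex with edge length $|c_1-c_0|$. For small $\beta>0$ set
$$
b_i:=\bigl(\sqrt{1-\beta}\,c_i,\sqrt\beta\,s_i\bigr).
$$
The polygon $b$ has the same edge lengths as $c$ and strictly shorter diagonals. Since $R>1$, the polygon $c$ satisfies the last two conditions of (3.2) strictly. Thus $b$ is admissible for small $\beta$.

A planar polygon with the edge lengths of $c$, and with diagonals at least as long, has all exterior angles at most $h$ in absolute value. The sum of these absolute values is at least $2\pi$, with equality only for convex polygons. Such a polygon is therefore congruent to $c$. By compactness, we may choose $\beta$ so small that every planar polygon with the edge lengths of $b$, and with diagonals at least as long as those of $b$, lies within $h^2$ of a congruent copy of $c$.

*Step 2: A path of planar polygons.* Define
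$$
D_{ij}(t):=(1-t)|x_i-x_j|^2+t|b_i-b_j|^2 .
$$
Let $F$ be the set of pairs $(t,q)\in[0,1]\times(\mathbf R^2)^N$ such that $\sum_iq_i=0$ and
$$
|q_i-q_j|^2\ge D_{ij}(t)\quad\text{for all }i,j,\qquad\text{with equality on edges.}
$$
This is a compact semialgebraic set containing $(0,x)$. By (3.3), the same inequality holds for arbitrary pairs of points on the edges. Since $x$ and $b$ are embedded, every polygon $q$ occurring in $F$ is simple.

Let $(t,q)\in F$ with $t<1$. Apply Proposition 3.3 with $\zeta=c$, and give $q$ the velocity $(u-q/2)/(1-t)$. The derivative of $|q_i-q_j|^2$ is then at least
$$
\frac{|c_i-c_j|^2-|q_i-q_j|^2}{1-t},
$$
with equality on edges. On the other hand,
$$
D_{ij}'(t)=\frac{|b_i-b_j|^2-D_{ij}(t)}{1-t}.
$$
Thus the edge constraints are preserved to first order, and every active diagonal constraint is strictly improved.

The edge constraints have independent gradients in $q$, because no nonzero stress is supported on the edges. By the implicit function theorem, and after recentering, there is a path in $F$ starting at $(t,q)$ along which $t$ increases.

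The maximum of $t$ on the component of $(0,x)$ in $F$ is therefore $1$. Components of semialgebraic sets are path connected, so there is a path in $F$ from $(0,x)$ to some $(1,q^*)$.

*Step 3: Lifting and smoothing.* Along this path, set $p_i:=(q_i,\sqrt{1-t}\,z_i)$. Then
$$
|p_i-p_j|^2\ge(1-t)|a_i-a_j|^2+t|b_i-b_j|^2,
$$
with equality on edges. This gives the first and third conditions in (3.2). The second follows from the identity
$$
|p_{i+1}-2p_i+p_{i-1}|^2=2|p_{i+1}-p_i|^2+2|p_i-p_{i-1}|^2-|p_{i+1}-p_{i-1}|^2 .
$$
Hence the splines $Sp$ form a path of $O(h)$-good curves from $Sa$ to $Sq^*$.

The first curve is $O(h)$-close to $\gamma$ in $C^1$. By Step 1, the last is $O(h)$-close in $C^1$ to a unit circle. Linear interpolation at both ends, justified by Lemma 3.2, completes the path. ∎

### 3.4. Short knots

Let $\gamma:\mathbf T\to\mathbf R^3$ have unit speed and mean zero. Write $\mathcal R[\gamma]=2\pi R$ and $\delta:=R^2-1\ge0$. The Fourier coefficients of $\gamma$ satisfy
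$$
\sum_kk^2(k^2-1)|\hat\gamma_k|^2=\frac1{2\pi}\int_{\mathbf T}\bigl(|\gamma''|^2-|\gamma'|^2\bigr)\le\delta .
$$
Since $\sum_{|k|\ge2}(k^2-1)^{-1}=3/2$, the Cauchy–Schwarz inequality gives
$$
\sum_{|k|\ge2}|k|\,|\hat\gamma_k|\le\sqrt{3\delta/2}. \tag{3.4}
$$
Let $\gamma_1$ be the sum of the modes $k=\pm1$, and let $\Pi$ be a plane through $0$ containing it. Write $\gamma=(x,z)\in\Pi\times\Pi^\perp$.

*Proof of Corollary 1.3.* Here $R\le6/5$, so $3\delta/2\le33/50<25/36$. By (3.4) we have $|z'|<1$. For $\sigma:=d(s,t)>0$, (3.4) and (3.1) give
$$
|z(s)-z(t)|\le\sqrt{3\delta/2}\cdot2\sin\frac\sigma2<\frac56\cdot2\sin\frac\sigma2\le|\gamma(s)-\gamma(t)| .
$$
Thus $x$ is a regular embedding, and Theorem 1.2 applies. ∎

*Proof of Theorem 1.4.* Normalize a curve of $Y_\Lambda$ as above. Then $\delta<0.019$.

*Step 1: A canonical circle.* By (3.4), $|\gamma'-\gamma_1'|<1/2$. So $\gamma_1$ is a nondegenerate ellipse, and it determines and orients $\Pi$. Identifying $\Pi$ with $\mathbf C$, we can write
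$$
\gamma'=(\cos\phi\,e^{i\theta},\sin\phi),\qquad\theta(s)=s+\theta_0+\psi(s),
$$
where $\sin^2\phi\le3\delta/2$, $\cos\phi>0$, and $\psi$ is periodic with mean zero. Let $C$ be the unit circle in $\Pi$ centered at $0$ with $C'(s)=e^{i(s+\theta_0)}$, and set $e:=C-x$.

Since $|\theta'|\cos\phi\le R$, we have
$$
\psi'\le\sqrt{\frac{1+\delta}{1-3\delta/2}}-1\le1.29\,\delta .
$$
Averaging $\psi(s)-\psi(s-u)$ and $\psi(s+u)-\psi(s)$ over $u\in[0,2\pi]$ gives $|\psi|\le1.29\,\pi\delta$. Therefore
$$
|e'|^2\le(1-\cos\phi)^2+\psi^2\le19\,\delta^2 . \tag{3.5}
$$

*Step 2: The deformation.* For $\lambda\in[0,1]$ define
$$
\xi_\lambda:=\bigl((1-\lambda)C+\lambda x,\ \sqrt\lambda\,z\bigr),\qquad\mu:=\lambda(1-\lambda),\qquad K^2:=1+(\lambda+\mu)\delta .
$$
Note that $\xi_1=\gamma$, $\xi_0=C$ and $1\le K\le R$. If $D$ denotes a first derivative, a second derivative, or the difference of the values at two parameters, then
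$$
|D\xi_\lambda|^2=\lambda|D\gamma|^2+(1-\lambda)|DC|^2-\mu|De|^2 . \tag{3.6}
$$
Hence $1-19\mu\delta^2\le|\xi_\lambda'|^2\le1$ and $|\xi_\lambda''|^2\le1+\lambda\delta$. Since $38\delta K^2\le1$, the squared curvature of $\xi_\lambda$ is at most
$$
\frac{1+\lambda\delta}{(1-19\mu\delta^2)^2}\le K^2 .
$$

Consider a pair at arclength distance at least $\pi/K$ on $\xi_\lambda$, and let $D$ be the corresponding difference. Its parameter distance $\sigma$ satisfies $\pi/R\le\pi/K\le\sigma\le\pi$. By (3.1) and (3.5),
$$
|D\gamma|\ge\frac2R,\qquad|De|^2\le19\pi^2\delta^2 .
$$
Using $1-1/K\le(K^2-1)/2$ and $(\lambda+\mu)^2\le2\lambda$, we also have
$$
\tfrac14|DC|^2\ge1-\tfrac14(\pi-\sigma)^2\ge1-\tfrac{\pi^2}8\lambda\delta^2 .
$$
Insert these bounds into (3.6) and use the convexity of $u\mapsto1/u$. This gives
$$
\tfrac14|D\xi_\lambda|^2\ge\frac\lambda{1+\delta}+1-\lambda-49\mu\delta^2\ge\frac1{1+\lambda\delta}-49\mu\delta^2\ge\frac1{K^2}.
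$$
The last inequality holds because
$$
\frac1{1+\lambda\delta}-\frac1{K^2}\ge\frac{\mu\delta}{(1+\delta)^2}\qquad\text{and}\qquad49\,\delta(1+\delta)^2<1 .
$$
By Lemma 3.1, $\xi_\lambda$ is embedded and $\mathcal R[\xi_\lambda]\le2\pi K\le\mathcal R[\gamma]$.

*Step 3: Passing to the quotient.* The curve $\xi_\lambda$ depends continuously on $(\gamma,\lambda)$ in $C^1$. The construction commutes with isometries and with the changes of parameter $s\mapsto\pm s+s_0$. Rescale $\xi_\lambda$ to the length of the original curve. Its thickness is then at least $1$, so we obtain a homotopy in $Y_\Lambda$ from the identity to a map into the round circles. Shrinking these circles to radius $1$ contracts $Y_\Lambda$ to a point. ∎
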